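\documentclass[12pt]{amsart}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemma-definition}[theorem]{Lemma-Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremx}{Theorem}
\newtheorem*{corollaryx}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definitionx}{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
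\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\barM}{\overline{\mathcal{M}}}
\newcommand{\const}{\mathsf{Const}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\qn}[1]{\langle #1\rangle}

\title{Big Quantum Periods and Log Invariants with Arbitrary Tangency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"afnitz, Ruddat, Zaslow and Zhou showed that the quantum period of the mirror curve of a del Pezzo surface computes all-genus log invariants with two contact points. We remove the restriction on the contacts. We construct a deformation of the quantum mirror curve, with one parameter for each contact order, by solving a factorization problem in the quantum torus. Its open mirror map is a theta function that counts curves with arbitrarily many contact points. This computes the $\lambda_g$ log invariants of every tangency profile for every rational surface with a smooth anticanonical curve. Conversely, the quantum period of any formal deformation of the mirror curve of $\PP^2$ arises in this way, from unique parameters and a unique change of the spectral variable.
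\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a del Pezzo surface of degree at least three and let $E\subset S$ be a smooth anticanonical curve. The main theorem of Gr\"afnitz, Ruddat, Zaslow and Zhou \cite[Theorem 4.2]{GRZZ} is the identity
\[ \vartheta_1=yM. \]
Here $M$ is the $q$-refined open mirror map, built from the quantum period of the mirror curve, and $\vartheta_1$ is a generating series of all-genus log Gromov--Witten invariants with a $\lambda_g$ insertion. The curves counted by $\vartheta_1$ meet $E$ in exactly two points, and one of the two contacts is simple.

In this paper we prove the identity for curves with any number of further contacts, of any orders. For this the mirror curve has to be deformed. We find an equation that determines the deformation, and we show that for $\PP^2$ its solutions account for all quantum periods.

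\begin{example}\label{ex:intro}
The quantum mirror curve of $\PP^2$ is given by $f=X^{(1,0)}+X^{(0,1)}+zX^{(-1,-1)}$, where $q=e^{\mathrm i\hbar}$. Let $t_1$ record additional simple contacts at prescribed points, and put $u=2t_1\sin(\hbar/2)/\hbar$. Modulo $t_1^3$, the deformed curve is
\[ F=f+uzX^{(-1,0)}+\tfrac12u^2zX^{(-1,1)}, \]
and its open mirror map is
\[ yM_F=y+uz\,y^{-1}+(q^{\frac12}+q^{-\frac12})z\,y^{-2}+\tfrac12(q+1+q^{-1})u^2z^2\,y^{-3}+\cdots. \]
The coefficient of $y^{-2}$ is the first one computed in \cite{GRZZ}. The coefficient of $y^{-3}$ counts conics with contact orders $(3,1,1,1)$, in all genera. See Examples \ref{ex:F} and \ref{ex:conic}.
\end{example}

Our results are as follows. Conventions are collected in Section \ref{sec:notation}.

\subsection{Big quantum periods}
Let $S$ be a toric del Pezzo surface with primitive ray generators $m_1,\dots,m_r$ in counterclockwise order. Its quantum mirror curve is given by $f=\sum_j z_jX^{m_j}$. Consider the half-open cones
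\[ \sigma_j=\RR_{>0}m_j+\RR_{\ge0}m_{j+1}. \]

\begin{definitionx}[Definition \ref{def:period}]
Let $F$ be a formal deformation of $f$ with zero constant term. Its \emph{quantum A-period} is $a_F(w)=\const\log(1-F/w)$. Its \emph{open mirror map} $M_F$ is defined by requiring that $w=yM_F(y)$ be inverse to $y=we^{a_F(w)}$. We write $\Phi_k(w)$ for the polynomial part of $(we^{a_F(w)})^k$.
\end{definitionx}

\begin{definitionx}[Lemma-Definition \ref{def:big}]
For $t=(t_1,t_2,\dots)$, the \emph{big quantum mirror curve} $F_t$ is the unique such $F$ with the following property. Factor
\[ \exp\Big(\frac{\mathrm i}{\hbar}\sum_k kt_k\Phi_k(F)\Big)=c\,U_r\cdots U_1, \]
where $c$ is a scalar and $U_j-1$ has exponents in $-\sigma_j$. Then, for each $j$, the only term of $(U_{j-1}\cdots U_1)F(U_{j-1}\cdots U_1)^{-1}$ with exponent in $\sigma_j$ is $z_jX^{m_j}$.
\end{definitionx}

This is a recursion in the order of $t$, starting from $F_0=f$.

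\subsection{Big theta functions}
Let $R_g(\mu_1,\dots,\mu_n\,|\,l;\beta)$ be the genus $g$ log invariant of $(S,E)$ in class $\beta$, with insertion $(-1)^g\lambda_g$, with contacts of orders $\mu_i$ at prescribed points, and with one contact of order $l$ at a non-prescribed point.

\begin{definitionx}[Definition \ref{def:theta}]
The \emph{log potential} $\cF(t)$ is given by $\cF(0)=0$ and
\[ \frac{\partial\cF}{\partial t_l}=\sum_{n\ge0}\frac1{n!}\sum_{\mu,g,\beta}R_g(\mu_1,\dots,\mu_n\,|\,l;\beta)\,\hbar^{2g}z^\beta\prod_{i=1}^n\mu_i^2t_{\mu_i}. \]
The \emph{big theta functions} are $\vartheta_k(y;t)=y^k+\sum_{l\ge1}\frac1l\frac{\partial^2\cF}{\partial t_k\partial t_l}y^{-l}$.
\end{definitionx}

\begin{theoremx}[Theorem \ref{thm:main}]
For a toric del Pezzo surface and all $t$,
\[ \vartheta_1(y;t)=yM_{F_t}(y). \]
\end{theoremx}

At $t=0$ this is the theorem of \cite{GRZZ} for these surfaces. For general $t$ it gives every invariant with at least two contacts.

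\begin{corollaryx}[Corollary \ref{cor:grunsky}]
With $M=M_{F_t}$,
\[ \sum_{k,l\ge1}\frac{\partial^2\cF}{\partial t_k\partial t_l}\frac{x^{-k}y^{-l}}{kl}=-\log\frac{xM(x)-yM(y)}{x-y}. \]
\end{corollaryx}

\subsection{Arbitrary log Calabi--Yau pairs}
A blow-up at a point of $E$ acts on the log potential by a translation of $t$. This removes the toric and the Fano hypotheses together.

\begin{theoremx}[Theorem \ref{thm:all}]
Let $\widehat S$ be obtained from a toric del Pezzo surface $S$ by successively blowing up points on $E$, with exceptional classes $C_i$. Then
\[ \vartheta_1^{\widehat S}(y;t)=yM_{F_{t+\delta}}(y),\qquad \delta_k=\frac{(-1)^{k-1}}{k^2}\frac{\hbar}{2\sin(k\hbar/2)}\sum_iz^{-kC_i}. \]
The big quantum period of $\PP^2$ determines all invariants $R_g(\mu\,|\,l;\beta)$ of all rational surfaces with a smooth anticanonical curve, including those of maximal tangency.
\end{theoremx}

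\subsection{All quantum periods}
The factorization problem singles out one family of deformations of $f$. For the plane, no quantum period is missed by this family.

\begin{theoremx}[Theorem \ref{thm:classify}]
Let $G$ be any formal deformation of the quantum mirror curve of $\PP^2$. There are unique parameters $t$ and a unique formal change of variable $T(w)$ such that
\[ \const(G^N)=[y^0]\,T(\vartheta_1(y;t))^N\qquad\text{for all }N\ge1. \]
Every pair $(t,T)$ occurs.
\end{theoremx}

All of these are identities of formal series, and we prove nothing about convergence. For a non-toric surface, the curve we use is a formal deformation of a toric one rather than the Laurent polynomial of \cite{GRZZ}.

\subsection{Earlier work}
In genus zero and at $t=0$, the identity $\vartheta_1=yM$ is due to Gr\"afnitz, Ruddat and Zaslow \cite{GRZ}. You extended it to higher dimensions and to non-Fano pairs \cite{You1,You2}. Genus zero invariants with several contacts were computed for the plane cubic by Cadman and Chen \cite{CC}, and were related to local invariants by Wang and You \cite{WY}. In higher genus, maximal tangency invariants are computed by scattering diagrams \cite{Bou3,Gra}, and Guo and Zhang discuss blow-ups of $\PP^2$ along $E$ in connection with Wilson loops \cite{GZ}. The open--closed conjecture of \cite{GRZZ}, which plays no role here, was proved by Zhou \cite{Zho}.

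Our proof passes through stationary descendant invariants. Its main external inputs are the degeneration formulas \cite{Li,ACGS,Ran,MR} and the refined correspondence theorem of Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU}, which builds on \cite{Bou1,BS}. The scattering diagram of Section \ref{sec:walls} is a $q$-refinement of the one that Gross introduced for $\PP^2$ \cite{Gro}, and the invariance of the potential around marked points goes back to him. Overholser added descendants to that diagram \cite{Ove}, and Hong, Lin and Zhao treated toric Fano surfaces \cite{HLZ}. For quantum broken lines and one descendant point, see \cite{KSU2}. Factorizations ordered by slope are due to Kontsevich and Soibelman \cite{KS}. The new point is that the monodromy of the diagram at infinity gives a closed equation for the potential, in which the marked points no longer appear.

\subsection{Notation}\label{sec:notation}
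We put $q=e^{\mathrm i\hbar}$, $\kappa=\mathrm i/\hbar$, and
\[ \qn{k}=\frac{2\sin(k\hbar/2)}{\hbar}. \]
For $m,m'\in\RR^2$ we write $m\wedge m'$ for their determinant. The coefficient of $y^k$ in a series $\theta$ is $[y^k]\theta$, and $\theta_{>0}$ is the sum of its terms of positive degree. We abbreviate $\partial/\partial t_k$ to $\partial_k$. Domains of stable maps are connected and contact points are labelled. For a smooth divisor we identify log and relative invariants by \cite{AMW}.

\section{Big quantum mirror curves and their periods}\label{sec:B}

In this section $S$ is a toric del Pezzo surface with toric divisors $D_1,\dots,D_r$.

\subsection{The quantum torus}
Let $\Lambda=\CC(\!(\hbar)\!)[z_1^{\pm1},\dots,z_r^{\pm1}]$ and put $z^\beta=\prod_jz_j^{\beta\cdot D_j}$. The quantum torus $A$ is the $\Lambda$-algebra with basis $X^m$, $m\in\ZZ^2$, and product $X^mX^{m'}=q^{-\frac12m\wedge m'}X^{m+m'}$. The bracket $\{a,b\}=\kappa(ab-ba)$ satisfies
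\[ \{X^m,X^{m'}\}=\qn{m\wedge m'}X^{m+m'}. \]
We write $a_m$ for the coefficient of $X^m$ in $a$. The constant term $\const(a)=a_0$ is a trace. The element $f=\sum_jz_jX^{m_j}$ is the potential of \cite{GRZZ}, up to rescaling $X^{(1,0)}$ and $X^{(0,1)}$.

Let $\cR$ be $\Lambda\llbracket s_1,\dots,s_n\rrbracket$ or a quotient of it by monomials in the $s_i$. Let $\fm=(s_1,\dots,s_n)$, and let $\cA$ be the $\fm$-adic completion of $A\otimes_\Lambda\cR$. A \emph{formal deformation} of $f$ is an element of $f+\fm\cA$. We write $\cR\{w\}$ for the power series that are polynomials modulo each power of $\fm$. A \emph{parameter} $t$ is a sequence $t_k\in\fm$ tending to zero. In particular, any finite number of the $t_k$ may be taken to be independent variables.

\subsection{Periods and open mirror maps}

\begin{definition}\label{def:period}
Let $F$ be a formal deformation of $f$ with $\const(F)=0$. Put
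\[ a_F(w)=-\sum_{N\ge1}\frac1N\const(F^N)w^{-N}. \]
Let $\theta_F(y)=yM_F(y)=y+O(y^{-1})$ be the compositional inverse of $we^{a_F(w)}$. The \emph{Faber polynomial} $\Phi_k$ is the unique polynomial with $\Phi_k(\theta_F(y))=y^k+O(y^{-1})$. Equivalently, it is the polynomial part of $(we^{a_F(w)})^k$.
\end{definition}

The series $M_f$ is the open mirror map $M(Q,q)$ of \cite{GRZZ}, evaluated at $Q^\beta=z^\beta(-1/y)^{\beta\cdot E}$. The next lemma is a form of Lagrange inversion; compare \cite[Proposition 4.1]{GRZZ}.

\begin{lemma}\label{lem:inv}
A series $\theta=y+O(y^{-1})$ equals $\theta_F$ if and only if $[y^0]\theta^N=\const(F^N)$ for all $N\ge1$.
\end{lemma}

\begin{proof}
Let $\eta$ be the inverse of $\theta$. Substituting $y=\eta(w)$ in a formal residue gives $[y^0]\theta^N=\Res w^Nd\log\eta(w)$. Hence $\log(\eta(w)/w)=-\sum_N\frac1N[y^0]\theta^N\,w^{-N}$.
\end{proof}

\subsection{The factorization problem}
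The cones $\sigma_j$ partition $\RR^2\setminus\{0\}$. Let $\pi_j\colon\cA\to\cA$ be the projection to the monomials with exponent in $\sigma_j$. Since $m_j,m_{j+1}$ is a basis of $\ZZ^2$,
\begin{equation}\label{eq:indec}
\text{no $m_i$ is a sum of two lattice points of $\sigma_j$.}
\end{equation}

\begin{lemma}\label{lem:fact}
Every $U\in1+\fm\cA$ can be written uniquely as $c\,U_r\cdots U_1$, where $c\in1+\fm$ and $U_j-1\in\fm\cA$ has exponents in $-\sigma_j$. The factors modulo $\fm^n$ depend only on $U$ modulo $\fm^n$.
\end{lemma}

\begin{proof}
Given a factorization modulo $\fm^n$, the error lies in $\fm^n\cA$. It splits uniquely into a constant and parts with exponents in the cones $-\sigma_j$. Adding these to the factors gives the factorization modulo $\fm^{n+1}$.
\end{proof}

\begin{lemma-definition}\label{def:big}
Let $V\in\fm\cR\{w\}$. There is a unique formal deformation $F=F^V$ of $f$ with $\const(F)=0$ and the following property. If
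\[ e^{\kappa V(F)}=c\,U_r\cdots U_1,\qquad F^{(1)}=F,\qquad F^{(j+1)}=U_jF^{(j)}U_j^{-1}, \]
then $\pi_j(F^{(j)})=z_jX^{m_j}$ for all $j$.

For each parameter $t$ there is a unique $V$ such that $V=\sum_kkt_k\Phi_k$, where the $\Phi_k$ are the Faber polynomials of $F^V$. We call $F_t:=F^V$ the \emph{big quantum mirror curve}.
\end{lemma-definition}

\begin{proof}
Suppose that $F$ is known modulo $\fm^n$. Then $V(F)$, the $U_j$, and the differences $F^{(j)}-F$ are known modulo $\fm^{n+1}$. The conditions therefore prescribe each $\pi_j(F)$, and so $F$, modulo $\fm^{n+1}$. The same induction proves the second statement, because $F$ modulo $\fm^n$ determines $\sum kt_k\Phi_k$ modulo $\fm^{n+1}$.
\end{proof}

The recursion shows that $F^V$ is a universal power series in the coefficients of $V$, independent of $V(0)$. The $\Phi_k$ are monic, so every $V$ comes from a unique $t$ up to an additive constant.

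\begin{example}\label{ex:F}
For $\PP^2$, take $m_1=(1,0)$, $m_2=(0,1)$, $m_3=(-1,-1)$. Put $x_j=z_jX^{m_j}$, $z=z_1z_2z_3$, and
\[ x^a=z_1^{a_1}z_2^{a_2}z_3^{a_3}X^{a_1m_1+a_2m_2+a_3m_3}. \]
For $t=(t_1,0,\dots)$ we have $V=t_1w$. Modulo $t_1^3$ one finds
\[ U_1=\exp\kappa\big(t_1x_3+\tfrac12t_1^2\qn1x^{(0,1,1)}\big), \]
with $U_2$ and $U_3$ obtained by cyclic permutation, and
\[ F_t=f+u\,x^{(0,1,1)}+\tfrac12u^2x^{(0,2,1)},\qquad u=\qn1t_1. \]
To this order, $\const(F_t^2)=2uz$, $\const(F_t^3)=3(q^{\frac12}+q^{-\frac12})z$, and $\const(F_t^4)=(6+2(q+1+q^{-1}))u^2z^2$. Lemma \ref{lem:inv} now gives the series in Example \ref{ex:intro}.
\end{example}

\section{Log invariants and big theta functions}\label{sec:A}

Let $S$ be a smooth projective rational surface with a smooth anticanonical curve $E$. We choose an origin on $E$.

\subsection{The log potential}
Let $\mu=(\mu_1,\dots,\mu_n)$ be positive integers with sum $\beta\cdot E$. The space $\barM_{g,\mu}(S/E,\beta)$ of relative stable maps has virtual dimension $g+n-1$ and an evaluation map to $E^n$. Define
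\[ R_g(\mu_1,\dots,\mu_{n-1}\,|\,\mu_n;\beta)=\int_{[\barM_{g,\mu}(S/E,\beta)]^\vir}(-1)^g\lambda_g\prod_{i<n}\ev_i^*\pt. \]
The invariant $R_{g,(k,l)}$ of \cite{GRZZ} is $R_g(k\,|\,l)$. The next lemma extends a symmetry found in \cite{CC} and \cite[Theorem 5.4]{GRZ}.

\begin{lemma}\label{lem:abel}
Let $L_\mu\colon E^n\to E$ be the map $\sum\mu_ix_i$. There are numbers $\rho_{g,\beta}(\mu)$, symmetric in $\mu$, such that
\[ \ev_*\big((-1)^g\lambda_g\cap[\barM_{g,\mu}(S/E,\beta)]^\vir\big)=\rho_{g,\beta}(\mu)\,L_\mu^*\pt\in H^2(E^n,\QQ). \]
In particular, $R_g(\mu_1,\dots,\mu_{n-1}\,|\,\mu_n;\beta)=\mu_n^2\rho_{g,\beta}(\mu)$.
\end{lemma}

\begin{proof}
The contact divisor $\sum\mu_ix_i$ of a relative stable map lies in the linear equivalence class $\beta|_E$. This is clear if the target is not expanded. In general, a curve of degree $a$ over $E$ in a level of the expansion cuts out divisors on the two sections that differ by $a\,E|_E$, and it contributes $a[E]$ to $\beta$.

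Thus $\ev$ lands in one fibre of $L_\mu$. That fibre is a union of translates of an abelian subvariety of dimension $n-1$, and these translates are homologous. Our class has dimension $n-1$, so it is a multiple of $L_\mu^*\pt$. Finally, multiplication by $\mu_n$ on $E$ has degree $\mu_n^2$.
\end{proof}

\begin{definition}\label{def:theta}
Put $\rho(\mu)=\sum_{g,\beta}\rho_{g,\beta}(\mu)\hbar^{2g}z^\beta$, and
\[ \cF(t)=\sum_{n\ge1}\frac1{n!}\sum_{\mu}\rho(\mu_1,\dots,\mu_n)\prod_{i=1}^n\mu_i^2t_{\mu_i},\qquad
\vartheta_k(y;t)=y^k+\sum_{l\ge1}\frac{\partial_k\partial_l\cF}{l}\,y^{-l}. \]
\end{definition}

The coefficient of $y^{-l}$ in $\vartheta_1(y;0)$ is $\frac1l\sum R_g(1\,|\,l;\beta)\hbar^{2g}z^\beta$, so $\vartheta_1(y;0)$ is the theta function at infinity of \cite{GRZZ}. If $S$ is del Pezzo, each $\rho(\mu)$ involves finitely many $\beta$. If it is also toric, we may therefore substitute any parameter $t$.

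\subsection{Degeneration to the normal cone}
Degenerate $S$ to $S\cup B$, where $B=\PP(N_{E/S}\oplus\cO_E)$. The section $E_0\subset B$ is glued to $E$, and $E$ specializes to the other section $E_\infty$.

Li's formula \cite{Li} expresses an invariant of $S$, or of $(S,E)$, as a sum over bipartite graphs $\Gamma$. The term of $\Gamma$ is $\prod_e\mu_e/|\Aut\Gamma|$ times the integral of the product of the vertex classes against one diagonal of $E\times E$ for each edge $e$, where $\mu_e$ is the contact order. The class $\lambda_g$ restricts to zero if $\Gamma$ has a cycle, and to $\prod_v\lambda_{g_v}$ otherwise. So only trees occur, and we include the factor $(-1)^{g_v}\lambda_{g_v}$ in the class of each vertex.

\begin{lemma}\label{lem:bubble}
Consider a vertex on $B$, relative to $E_0$ or to $E_0+E_\infty$. Its class is zero unless it has genus zero and its curve class is a multiple of the fibre.
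\end{lemma}

\begin{proof}
If the curves map onto $E$, the pullback of a nonzero holomorphic $1$-form is a nowhere vanishing section of the Hodge bundle $\mathbb E$. Then $\lambda_g=0$.

In a fibre class, the moduli space is a bundle over $E$ whose fibre is a space of relative maps to $\PP^1$. Its virtual class is the fibrewise one capped with $e(\mathbb E^\vee\otimes T_E)=(-1)^g\lambda_g$; see \cite[\S1.2]{MP}. Mumford's relation gives $\lambda_g^2=0$ for $g>0$.
\end{proof}

All contact points of a surviving vertex lie over one point of $E$, and we push its class forward to that copy of $E$. We need two genus zero invariants of $\PP^1$ from \cite[Theorem 2]{OP}. With $\ell$ contact points in total and degree $d$, they are
\begin{equation}\label{eq:OP}
\big\langle\tau_{\ell-2}(\mathrm{pt})\big\rangle^{\PP^1/\{0,\infty\}}=1,\qquad
\big\langle\tau_{\ell+d-2}(\mathrm{pt})\big\rangle^{\PP^1/\{0\}}=\frac1{d!}.
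\end{equation}

\subsection{Theta functions and Faber polynomials}
For the rest of this section, $S$ is a toric del Pezzo surface.

\begin{proposition}\label{prop:faber}
For all $t$ and $l$, the series $\vartheta_l(y;t)$ is a polynomial in $\vartheta_1(y;t)$.
\end{proposition}

At $t=0$ this follows from the multiplication rule for theta functions \cite[Proposition 5.2]{GRZ}. For all $t$, it is a known way of saying that $\cF$ solves the dispersionless KP hierarchy \cite{Teo}.

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:res}
\Res\,\vartheta_1^N\,d\vartheta_l=0\qquad\text{for all }N\ge1.
\end{equation}
Indeed, if we expand $\vartheta_l=\sum_{j\le l}c_j\vartheta_1^j$, the residue is $-Nc_{-N}$.

On $E\times E$ with coordinates $(x,x_0)$, define $\xi\in H^1(E)\otimes H^1(E)$ by $2\xi=(x+x_0)^*\pt-x^*\pt-x_0^*\pt$. Then
\[ (ax+bx_0)^*\pt=a^2x^*\pt+b^2x_0^*\pt+2ab\,\xi. \]
The square of this class vanishes, so $\int\xi^2=-\frac12$. Hence
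\begin{equation}\label{eq:xi}
\xi\cdot x^*\pt=0,\qquad \int\xi\cdot(ax+bx_0)^*\pt=-ab.
\end{equation}

Consider maps to $(S,E)$ with the following markings: a contact $x_0$ of order $l$; simple non-prescribed contacts $x_1,\dots,x_N$; any number of prescribed contacts, weighted by $\mu^2t_\mu$ as in $\cF$; and one interior point. Insert $(-1)^g\lambda_g$, the class $\psi^{N-1}$ at the interior point, and the pullback of $(\iota\times\mathrm{id})_*\xi$ under evaluation at the interior point and at $x_0$, where $\iota\colon E\to S$ is the inclusion. The result is zero because $H^3(S)=0$.

We compute the same series by degeneration. The interior point then lies on a vertex $b$ on $B$. If $x\in E$ denotes the fibre containing $b$, the insertion is $\psi^{N-1}\ev^*[E_\infty]\cdot\xi(x,x_0)$.

An unmarked vertex on $B$ with $\ell$ contacts has dimension $\ell-1$, so it pushes forward to zero unless $\ell=2$. In that case it is a totally ramified cover of a fibre, and its automorphisms cancel the edge factor. The tree therefore consists of $b$ and one \emph{branch} for each contact of $b$. A branch is either a leg, or an edge leading to a single vertex on $S$ that carries further legs.

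If $b$ has $\ell$ contacts, its class capped with $\psi^{N-1}\ev^*[E_\infty]$ has dimension $\ell-N$. For $\ell=N$ it pushes forward to a multiple of $x^*\pt$, which is killed by $\xi$. So $\ell=N+1$, and the pushforward is $[E]$ by \eqref{eq:OP}.

Fix the prescribed points. A branch that is the leg $x_i$ contributes $(x-x_i)^*\pt$. By Lemma \ref{lem:abel}, a branch with an edge of order $e$ contributes $e\,\rho\cdot(ex+\sum\mu_ix_i)^*\pt$, where the sum runs over its non-prescribed legs. A branch containing none of $x_0,\dots,x_N$ gives a multiple of $x^*\pt$, which is again killed by $\xi$. Thus each of the $N+1$ branches contains exactly one of them.

Weight a leg of order $k$ at $b$ by $y^k$, and an edge of order $e$ at $b$ by $y^{-e}$. The two total degrees at $b$ agree, so we must take the coefficient of $y^0$. For $i\ge1$, integrating over $x_i$ and summing over the possible branches gives
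\[ y+\sum_ee\cdot\frac{\partial_1\partial_e\cF}{e^2}\,y^{-e}=\vartheta_1. \]
By \eqref{eq:xi}, integrating over $(x,x_0)$ and summing over the branches containing $x_0$ gives
\[ y^l-\sum_ee\cdot el\cdot\frac{\partial_l\partial_e\cF}{e^2l^2}\,y^{-e}=\frac yl\,\frac{d\vartheta_l}{dy}. \]
Hence $[y^0]\big(\vartheta_1^N\,y\,d\vartheta_l/dy\big)=0$, which is \eqref{eq:res}.
\end{proof}

\subsection{Descendant invariants}
For $k_i\ge1$, put
\[ \big\langle\textstyle\prod_i\tau_{k_i-1}\big\rangle=\displaystyle\sum_{g,\,\beta\ne0}\hbar^{2g}z^\beta\int_{[\barM_{g,n}(S,\beta)]^\vir}(-1)^g\lambda_g\prod_{i=1}^n\psi_i^{k_i-1}\ev_i^*\pt. \]
Only classes with $\beta\cdot E=1+\sum k_i$ contribute. For $V=\sum v_kw^k/k!\in\fm\cR\{w\}$ and $N\ge2$, define
\[ G_N(V)=\sum_{n\ge0}\frac1{n!}\sum_{k_1,\dots,k_n\ge1}v_{k_1}\cdots v_{k_n}\big\langle\tau_{N-2}\tau_{k_1-1}\cdots\tau_{k_n-1}\big\rangle. \]

\begin{proposition}\label{prop:desc}
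There is a unique parameter $t$ with $\sum_kkt_ky^k=V(\vartheta_1(y;t))_{>0}$, and
\[ N!\,G_N(V)=[y^0]\,\vartheta_1(y;t)^N. \]
\end{proposition}

\begin{proof}
The equation determines $t$ order by order in $\fm$. Degenerate $S$, sending the point conditions to distinct fibres of $B$. By Lemma \ref{lem:bubble}, each vertex on $B$ carries at most one marking. Suppose it has degree $d$ and $\ell$ edges.

If it is unmarked, its moduli space has dimension $d+\ell-2$ over $E$. So it contributes only if $d=\ell=1$. It is then a leaf, and it imposes no condition on the contact point.

If it carries $\tau_{k-1}$, it lies in a fixed fibre and fixes all of its contact points. It contributes only if $k+1=d+\ell$, and its weight is then $1/d!$ by \eqref{eq:OP}.

By Lemma \ref{lem:abel}, a vertex on $S$ must be adjacent to exactly one unmarked leaf. Its weight is $\rho(1,\mu)$, where $\mu$ lists the orders of its other edges.

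Root each tree at the vertex carrying $\tau_{N-2}$. Let $p_l$ be the weighted sum of the subtrees that begin with an edge of order $l$ leading to a vertex on $S$, including the factor $l$ of that edge. Let $b_k$ be the weighted sum of the subtrees that begin with an edge of order $k$ leading to a marked vertex, excluding the factor $k$. Put $\theta=y+\sum_lp_ly^{-l}$. Removing the first vertex of a subtree gives
\begin{align*}
p_l&=l\sum_n\frac1{n!}\sum_\mu\rho(1,l,\mu_1,\dots,\mu_n)\prod_i\mu_ib_{\mu_i},\\
b_k&=\sum_{d,\ell}\frac{v_{d+\ell}}{d!\,\ell!}\sum_{l_1+\dots+l_\ell=d-k}p_{l_1}\cdots p_{l_\ell}=[y^k]V(\theta).
\end{align*}
With $t_k=b_k/k$, the first equation says that $\theta=\vartheta_1(y;t)$, and the second is the equation for $t$. At the root we obtain
\[ G_N(V)=\sum_{d+\ell=N}\frac1{d!\,\ell!}\sum_{l_1+\dots+l_\ell=d}p_{l_1}\cdots p_{l_\ell}=\frac{[y^0]\theta^N}{N!}.\qedhere \]
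\end{proof}

\section{Big quantum periods, broken lines and descendants}\label{sec:trop}

We continue with a toric del Pezzo surface $S$. The goal of this section is the following.

\begin{theorem}\label{thm:period}
For all $V\in\fm\cR\{w\}$ and $N\ge2$, we have $\const\big((F^V)^N\big)=N!\,G_N(V)$.
\end{theorem}

\subsection{Adding the toric boundary}
Fix $\beta$ and $k_i\ge1$ with $\beta\cdot E=1+\sum k_i$, and put $d_j=\beta\cdot D_j$. Let $N^{\log}_{g,\beta}$ be the log invariant of $(S,\sum D_j)$ with $d_j$ simple non-prescribed contacts along $D_j$ and insertion $(-1)^g\lambda_g\prod\psi_i^{k_i-1}\ev_i^*\pt$. We set it to zero if some $d_j<0$.

\begin{proposition}\label{prop:abs}
The coefficient of $\hbar^{2g}z^\beta$ in $\langle\prod\tau_{k_i-1}\rangle$ is $N^{\log}_{g,\beta}/\prod_jd_j!$.
\end{proposition}

Related comparisons appear in \cite[Theorem 5.4]{MaR} in genus zero, and in \cite{Bou4} without descendants.

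We use the logarithmic degeneration formula (\cite{ACGS}, \cite[Theorem B]{Ran}, \cite[Theorem B]{MR}) in the following form. In a projective simple normal crossings degeneration, the virtual class specializes to a sum over rigid tropical curves $\gamma$ in the dual complex of the special fibre. Each vertex is decorated by a genus, a curve class and markings, and determines a space of log maps whose contact orders are given by the adjacent edges. The term of $\gamma$ is a rational multiple of the product of the virtual classes of these spaces, capped with the strict transform of the diagonal in the product of their evaluation spaces. Here the moduli and evaluation spaces are replaced by log modifications, and vertices at the same position are treated together as one disconnected map. If $\gamma$ is made of vertices and edges of the dual complex, with all weights one, the multiple is $1/|\Aut\gamma|$.

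\begin{proof}
Let $\mathcal S_j$ be the blow-up of $S\times\mathbb A^1$ along $D_j\times0$, with exceptional divisor $B_j$. Let $\mathcal S$ be the fibre product of the $\mathcal S_j$ over $S\times\mathbb A^1$. It is log smooth over $\mathbb A^1$. Its dual complex is the union of the squares $[0,1]m_j+[0,1]m_{j+1}$, and the origin corresponds to the component $S$. Subdividing each square along the diagonal from $m_j$ to $m_{j+1}$ gives a simple normal crossings model. Let $\chi_j$ be the piecewise linear function of $B_j$, that is, the coordinate along $m_j$.

Choose the point conditions in the open torus, so that all markings lie on vertices at the origin. Because of $\lambda_g$, only trees $\gamma$ contribute. A rigid curve has no contracted edges.

Let $v$ be a vertex at the origin with $\ell_v$ edges. The slopes of $\chi_j$ along these edges are nonnegative and sum to $\beta_v\cdot D_j$. Hence $\ell_v\le\beta_v\cdot E$, with equality only if every edge has weight one and points along some $m_j$. With its insertions, the class of $v$ has dimension $\ell_v-1-\sum_{i\in v}k_i$. Since $E$ is ample, $\sum_v\beta_v\cdot E\le\beta\cdot E=1+\sum k_i$. The total dimension at the origin is therefore negative, unless all of the following hold:
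\begin{itemize}
\item there is a single vertex $v_0$ at the origin, and it has class $\beta$;
\item it has $d_j$ edges of weight one along $m_j$, and no others;
\item the curve class of every other vertex is contracted in $S$.
\end{itemize}

Assume these conditions. At a vertex $v\ne v_0$, the curve projects to a multiple $d_{v,i}\ge0$ of the fibre of $B_i$, and $d_{v,i}=0$ unless $\chi_i(v)=1$. The outgoing slopes of $\chi_i$ at $v$ sum to $-d_{v,i}$. So the slope of $\chi_i$ on an edge oriented away from $v_0$ is the sum of the $d_{v,i}$ over the vertices beyond that edge. On a branch leaving $v_0$ along $m_j$, it follows that $d_{v,i}=0$ for $i\ne j$, and that $\sum_vd_{v,j}=1$. By rigidity, the branch is a single edge ending at the point $m_j$, where it carries the fibre class of $B_j$.

The class of such an end vertex has dimension one. Its degree over $D_j$ can be computed over the open torus orbit. As in Lemma \ref{lem:bubble}, this degree is $1$ in genus zero and $0$ otherwise. The class of $v_0$ is a zero-cycle of degree $N^{\log}_{g,\beta}$. The strict transform of the diagonal is birational to the evaluation space of $v_0$, so it has degree one against the product of a point and the fundamental classes of the other evaluation spaces. Finally, $|\Aut\gamma|=\prod d_j!$.
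\end{proof}

\subsection{Tropical curves}
We quote the correspondence theorem after dividing by one power of $\hbar$ for each unmarked vertex. The choice of toric compactification is immaterial by \cite{AW}.

\begin{theorem}[{\cite[Theorem A]{KSU}}]\label{thm:KSU}
Fix general points $P_i\in\RR^2$. Then $\sum_gN^{\log}_{g,\beta}\hbar^{2g}$ is a weighted count of rational tropical curves. These have $d_j$ labelled ends of weight one in direction $m_j$ and a marked vertex of valency $k_i+1$ at $P_i$, and all other vertices are trivalent. The weight is a product over vertices. If the outgoing weighted edge vectors at a vertex are $n_1,\dots,n_\ell$, an unmarked vertex contributes $\qn{|n_1\wedge n_2|}$, and a marked vertex contributes the average of the scalar $X^{n_1}\cdots X^{n_\ell}$ over all orderings.
\end{theorem}

Cutting such a curve at its marked vertices leaves $1+\sum k_i=\sum d_j$ components. A component without an end would impose a relation on the $P_i$, by balancing of moments. So each component contains exactly one end.

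\subsection{A scattering diagram with marked points}\label{sec:walls}
Fix $k_1,\dots,k_n\ge1$, and take
\begin{equation}\label{eq:V}
\cR=\Lambda[u_1,\dots,u_n]/(u_1^2,\dots,u_n^2),\qquad V=\sum_iu_i\frac{w^{k_i}}{k_i!}.
\end{equation}
Write $u_I=\prod_{i\in I}u_i$. Choose general points $P_0,\dots,P_n\in\RR^2$ whose coordinates are linearly independent over $\QQ$.

A \emph{special line of index} $J\subset\{0,\dots,n\}$ is a line of the form
\[ \Big\{p\;:\;p\wedge m=\sum_{j\in J}P_j\wedge n_j\Big\},\qquad n_j\in\ZZ^2,\quad m=\sum_{j\in J}n_j\ne0. \]
Translating all $P_j$ with $j\in J$ translates this line. Since every rational linear relation among the coordinates is trivial, we obtain:
\begin{itemize}
\item[(G)] A special line of index $J$ misses $P_i$ for $i\notin J$. Two special lines with disjoint indices are distinct, and three with pairwise disjoint indices have no common point.
\end{itemize}

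A \emph{wall} is a ray $p-\RR_{\ge0}m$ labelled by a monomial $h=c\,u_IX^m$, where $c\in\Lambda$, $I\neq\varnothing$ and $m\ne0$. A path crossing it with velocity $\nu$ picks up the factor $e^{\varepsilon\kappa h}=1+\varepsilon\kappa h$, where $\varepsilon$ is the sign of $\nu\wedge m$. Thus $\varepsilon=1$ for a path running counterclockwise around $p$. For a path $\gamma$, let $U_\gamma$ be the product of these factors, with later factors on the left.

\begin{lemma}\label{lem:walls}
There are a finite set of walls and a locally constant function $W$ from their complement to $f+\fm\cA$ with the following properties.
\begin{enumerate}
\item For $i\ge1$, each nonconstant monomial of $u_iW(P_i)^{k_i}/k_i!$ labels a wall starting at $P_i$.
\item If walls $h,h'$ with $hh'\ne0$ cross, and their exponents satisfy $m\wedge m'>0$, then $\{h,h'\}$ labels a wall starting at the crossing point. There are no other walls.
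\item Along any path $\gamma$, we have $W(\mathrm{end})=U_\gamma W(\mathrm{start})U_\gamma^{-1}$.
\item We have $\const(W)=0$, and $W_m(p+\lambda m)=f_m$ for $m\ne0$ and $\lambda\gg0$.
\end{enumerate}
Moreover, a large counterclockwise circle $\gamma$ based at $p$ has $U_\gamma=c\,e^{\kappa V(W(p))}$ for a scalar $c$.
\end{lemma}

\begin{proof}
Under rules (1) and (2), a wall with factor $u_I$ lies on a special line of index $I$. By (G), all walls through $P_i$ are divisible by $u_i$. So $u_iW$ is constant near $P_i$, and (1) makes sense.

Suppose that $W$ has been constructed modulo $\fm^s$. Rules (1) and (2) then determine the walls with $|I|\le s$. We compute small counterclockwise loops modulo $\fm^{s+1}$.

Consider first a point other than $P_1,\dots,P_n$. By (G), a product of labels of walls through it is nonzero only for two transversal walls, neither of which starts there. For such a pair $h,h'$ as in (2), the new wall cancels the commutator:
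\[ e^{-\kappa h}e^{\kappa h'}e^{\kappa\{h,h'\}}e^{\kappa h}e^{-\kappa h'}=1. \]
Hence the loop gives $1$.

At $P_i$, all products of labels vanish, and walls passing through $P_i$ cancel. The loop gives $\exp(\kappa u_iW(P_i)^{k_i}/k_i!)$, up to a scalar. Transported to a base point $p$, this becomes
\begin{equation}\label{eq:lasso}
\exp\big(\kappa u_iW(p)^{k_i}/k_i!\big),
\end{equation}
which depends only on $W(p)$ modulo $\fm^s$.

Choose any lift of $W(p)$ modulo $\fm^{s+1}$. It commutes with the elements \eqref{eq:lasso}, so it extends to a single-valued function satisfying (3). We are free to add to this function a constant element of $\fm^s\cA$. Now $\const(W)$ is globally constant. For $m\ne0$, the value $W_m(p+\lambda m)$ for $\lambda\gg0$ is independent of $p$, because such points are separated only by walls parallel to $m$, and these do not change $W_m$. So a suitable constant achieves (4), and the induction is complete.

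Finally, the large circle is a product of one loop around each $P_i$, and the elements \eqref{eq:lasso} commute with one another.
\end{proof}

\begin{proposition}\label{prop:WF}
The function $W$ takes the value $F^V$ in some unbounded chamber.
\end{proposition}

\begin{proof}
On a large circle, choose $p_j$ slightly clockwise from the direction $m_j$, so that the arc from $p_j$ to $p_{j+1}$ meets exactly the walls with exponents in $-\sigma_j$. Let $U_j$ be the product along this arc. Then $U_j-1$ has exponents in $-\sigma_j$, and $W(p_{j+1})=U_jW(p_j)U_j^{-1}$. By Lemma \ref{lem:walls}, the product $U_r\cdots U_1$ is a scalar multiple of $e^{\kappa V(W(p_1))}$.

It remains to show that $\pi_j(W)=\pi_j(f)$ on the $j$-th arc. Assume this modulo $\fm^s$, and let $m\in\sigma_j$. Crossing a wall with exponent $m'\in-\sigma_j$ changes $W_m$ by an element of $\fm\,W_{m-m'}$. The vector $m-m'$ is a sum of two lattice points of $\sigma_j$, so $W_{m-m'}\in\fm^s$ by \eqref{eq:indec} and the assumption. Thus $W_m$ is constant on the arc modulo $\fm^{s+1}$. The arc meets a chamber that is unbounded in the direction $m$, and there $W_m=f_m$ by (4). This completes the induction, and so $W(p_1)=F^V$.
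\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Both sides are universal power series in the $v_k$. It is therefore enough to compare the coefficients of $u_1\cdots u_n$ for all $V$ of the form \eqref{eq:V}. By Proposition \ref{prop:WF} and the trace property, the left side is $\const(W(P_0)^N)$.

Follow the ray $p+\RR_{>0}m$ from infinity to $p$. Properties (3) and (4) give the broken line recursion
\begin{equation}\label{eq:broken}
W_m(p)=f_m+\sum\qn{|m\wedge m'|}\,c\,u_I\,W_{m-m'}(p'),
\end{equation}
where the sum is over the walls $c\,u_IX^{m'}$ that cross the ray, and $p'$ is the crossing point.

Expand $\const(W(P_0)^N)/N!$ by applying \eqref{eq:broken} and rules (1) and (2) repeatedly. Each ray used lies on a special line whose index consists of $0$ and indices of factors $u_i$ already present in the term. By (G), the only walls that matter cross it transversally and away from their starting points, and each $W_{m-m'}(p')$ is well defined after multiplication by the accumulated factors $u_i$.

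A term divisible by $u_1\cdots u_n$ is then a rational tropical curve, oriented towards $P_0$, in which an edge of exponent $m$ has weighted direction $-m$. Its ends come from the terms of $f$, and they contribute $z^\beta$. It has valency $N$ at $P_0$ and valency $k_i+1$ at $P_i$. Its other vertices are trivalent and come from \eqref{eq:broken} or from (2).

Conversely, take a curve of nonzero weight as in Theorem \ref{thm:KSU}, with $k_0=N-1$, and orient it towards $P_0$. Cut it at the marked vertices. In each component, the path from the unique end to the marked vertex lying downstream is a broken line, and all other edges lie on walls. So the curve occurs in the expansion.

In both \eqref{eq:broken} and (2), an unmarked vertex has weight $\qn{|m\wedge m'|}$. At a marked vertex, $W^k/k!$ gives the average over all orderings of the incoming monomials, divided by the number of permutations of identical ends. By cyclic invariance, this average is the weight in Theorem \ref{thm:KSU}. Counting unlabelled curves with these symmetry factors is the same as counting labelled curves and dividing by $\prod d_j!$. Theorem \ref{thm:KSU} and Proposition \ref{prop:abs} therefore identify the coefficient of $u_1\cdots u_n$ with $\langle\tau_{N-2}\prod_{i\ge1}\tau_{k_i-1}\rangle$, as required.
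\end{proof}

\section{The big open mirror map is the big theta function}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $S$ be a toric del Pezzo surface. For every parameter $t$,
\[ \vartheta_1(y;t)=yM_{F_t}(y),\qquad \vartheta_k(y;t)=\Phi_k\big(yM_{F_t}(y)\big). \]
\end{theorem}

\begin{proof}
Let $F=F_t=F^V$, where $V=\sum kt_k\Phi_k$. Let $t'$ be the parameter that Proposition \ref{prop:desc} associates with $V$. That proposition and Theorem \ref{thm:period} give
\[ [y^0]\vartheta_1(y;t')^N=\const(F^N) \]
for $N\ge2$, and both sides vanish for $N=1$. So $\vartheta_1(y;t')=\theta_F$ by Lemma \ref{lem:inv}. Consequently
\[ \sum_kkt'_ky^k=V(\theta_F)_{>0}=\sum_kkt_ky^k, \]
and $t'=t$. By Proposition \ref{prop:faber}, $\vartheta_k=y^k+O(y^{-1})$ is a polynomial in $\theta_F$. That polynomial must be $\Phi_k$.
\end{proof}

\begin{corollary}\label{cor:grunsky}
With $\theta(y)=yM_{F_t}(y)$,
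\[ \sum_{k,l\ge1}\partial_k\partial_l\cF\,\frac{x^{-k}y^{-l}}{kl}=-\log\frac{\theta(x)-\theta(y)}{x-y}. \]
\end{corollary}

\begin{proof}
The right side is a series in $x^{-1}$ and $y^{-1}$, divisible by $x^{-1}y^{-1}$. Call its coefficients $c_{kl}$. Then
\[ -\log\frac{\theta(x)-\theta(y)}{x}=\sum_k\Big(\frac{y^k}{k}+\sum_lc_{kl}y^{-l}\Big)x^{-k}. \]
On the left, the coefficient of $x^{-k}$ is a polynomial in $\theta(y)$. So it equals $\Phi_k(\theta(y))/k=\vartheta_k/k$.
\end{proof}

\subsection{Blow-ups and maximal tangency}
Let $(S,E)$ be as in Section \ref{sec:A}, not necessarily del Pezzo. Let $\pi\colon\widehat S\to S$ be a sequence of blow-ups at points of the strict transforms of $E$, and let $C_1,\dots,C_n$ be the total transforms of the exceptional curves. We identify $\beta$ with $\pi^*\beta$ and put
\[ s_i=z^{-C_i},\qquad c_k=\frac{(-1)^{k-1}}{k\qn k},\qquad \delta_k=\frac{c_k}{k}\sum_is_i^k. \]
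The next proposition adapts a standard degeneration argument; compare \cite{Bou2} and \cite[Corollary 6.6]{GRZ}.

\begin{proposition}\label{prop:blowup}
We have $\partial_l\cF_{\widehat S}(t)=(\partial_l\cF_S)(t+\delta)+c_l\sum_iz^{lC_i}$.
\end{proposition}

\begin{proof}
By induction we may assume that $n=1$. Degenerate $\widehat S$ to $S\cup\widehat B$, where $\widehat B$ is the blow-up of $B$ at a point of $E_\infty$. The fibre of $\widehat B\to E$ through that point is $C'\cup C$. The $(-1)$-curves $C'$ and $C$ meet $E_0$ and the strict transform of $E_\infty$, respectively.

As in Lemma \ref{lem:bubble}, a vertex on $\widehat B$ contributes only if it has class $aC'+bC$. If it has $\ell$ contacts, its class has dimension $\ell-1$.

If $a=b$, its evaluation map factors through one copy of $E$, which forces $\ell=2$. Its degree over $E$ can be computed away from the special fibre. So it is the genus zero totally ramified cover, and it cancels its edge factor.

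If $a\ne b$, it lies in the special fibre and its evaluation map is constant, which forces $\ell=1$. It is then a $k$-fold cover of $C'$ or of $C$ with a single contact. Summed over the genus, its invariant is $c_k$ by \cite[Theorem 5.1]{BP}.

A cover of $C$ has no edges, so it is the whole curve. This gives the last term of the formula. In all other cases there is a single vertex on $S$. Each $k$-fold cover of $C'$ adds to it a prescribed contact of order $k$, with weight $kc_k$, and subtracts $kC$ from the curve class. Since $kc_kz^{-kC}=k^2\delta_k$, summing over these covers translates $t$ by $\delta$.
\end{proof}

\begin{theorem}\label{thm:all}
\leavevmode
\begin{enumerate}
\item If $S$ is a toric del Pezzo surface, then $\vartheta_1^{\widehat S}(y;t)=yM_{F_{t+\delta}}(y)$, and Corollary \ref{cor:grunsky} holds for $\widehat S$ with this series in place of $\theta$.
\item Let $H$ be the line class of $\PP^2$, and take $n=3$. Then $\sum_gR_g(\,|\,3d;dH)\hbar^{2g}$ is the coefficient of $z^{2dH}(s_1s_2s_3)^d$ in $(\partial_{3d}\cF_{\PP^2})(\delta)$.
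\item The big quantum period of $\PP^2$ determines all invariants $R_g(\mu\,|\,l;\beta)$ of all rational surfaces with a smooth anticanonical curve.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:blowup} gives $\vartheta_k^{\widehat S}(y;t)=\vartheta_k^S(y;t+\delta)$, and (1) follows. It also shows that the invariants of $\widehat S$ in classes $\pi^*\beta$ are those of $S$.

For (2), blow up three non-collinear points of a smooth cubic. The Cremona transformation gives a second contraction to $\PP^2$, with line class $2H-C_1-C_2-C_3$, and it maps the strict transform of $E$ to a smooth cubic. By the previous remark and deformation invariance, the invariants of $\PP^2$ in class $dH$ equal those of the blow-up in class $d(2H-C_1-C_2-C_3)$. Now apply Proposition \ref{prop:blowup}.

The coefficient in (2) involves only invariants with at least four contacts. So (2) and Corollary \ref{cor:grunsky} determine all of $\cF_{\PP^2}$.

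For (3), note that every $(-1)$-curve meets $E$ transversally in one point. Contracting it therefore gives a pair of the same kind. The process ends at $\PP^2$, $\FF_0$ or $\FF_2$, because $E$ has nonnegative intersection with the negative section of a Hirzebruch surface. The blow-up of $\FF_0$ or $\FF_2$ at a general point of $E$ contracts to $\PP^2$. So after at most one further blow-up, our surface is of the form $\widehat S$ with $S=\PP^2$, and Proposition \ref{prop:blowup} applies.
\end{proof}

\begin{example}\label{ex:conic}
The coefficient of $y^{-3}$ in Example \ref{ex:intro} gives
\[ \sum_gR_g(3,1,1\,|\,1;2H)\hbar^{2g}=\frac{\qn1\qn3}{3}. \]
By Lemma \ref{lem:abel} and Theorem \ref{thm:all}(2),
\[ \sum_gR_g(\,|\,3;H)\hbar^{2g}=9\cdot\frac{\qn1\qn3}{3}\cdot\qn1^{-3}=\frac{3\hbar\sin(3\hbar/2)}{2\sin^2(\hbar/2)}. \]
This is the all-genus count of the nine flex lines, in agreement with \cite{Bou3}.
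\end{example}

\section{The quantum periods of arbitrary deformations}\label{sec:classify}

In this section $S=\PP^2$ and $\cR=\Lambda\llbracket s_1,\dots,s_n\rrbracket$. We use the notation of Example \ref{ex:F}.

\begin{theorem}\label{thm:classify}
For every $G\in f+\fm\cA$, there are a unique parameter $t$ and a unique $T\in w+\fm\cR\{w\}$ such that
\[ \const(G^N)=[y^0]\,T(\vartheta_1(y;t))^N\qquad\text{for all }N\ge1. \]
Every pair $(t,T)$ arises, namely from $G=T(F_t)$.
\end{theorem}

We first study the linearized problem. The monomials $x^a$ with $\min a_j=0$ form a basis of $A$. Give $x^a$ the degree $a_1+a_2+a_3$. This defines a filtration of $A$, and a grading modulo $3$. In positive degree, call $x^a$ a \emph{vertex} monomial if two of the $a_j$ vanish, and an \emph{edge} monomial otherwise. For $k\ge1$, define $\varphi_k\in A$ by
\[ F^{vw^k}=f+v\varphi_k+O(v^2). \]

\begin{lemma}\label{lem:phi}
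The element $\varphi_k$ is regular at $\hbar=0$. Its monomials have degree at most $k+1$ and congruent to $k+1$ modulo $3$. Its part of degree $k+1$ is a single edge monomial times a unit of $\CC\llbracket\hbar\rrbracket$.
\end{lemma}

\begin{proof}
Let $b_j$ be the part of $f^k$ with exponents in $-\sigma_j$. To first order, $U_j=1+\kappa vb_j$, and so $\pi_j(\varphi_k)=-\pi_j\{\sum_{i<j}b_i,f\}$. We have $\{b_1+b_2,f\}=-\{b_3,f\}$, and $\pi_3\{b_3,f\}=0$ by \eqref{eq:indec}. Hence
\[ \varphi_k=-\pi_2\{b_1,f\}, \]
which proves the first two statements.

The top degree part comes from the monomials $x^{(0,a,b)}$ of $b_1$ with $a+b=k$. These are the terms of $(x_2+x_3)^k=\sum\binom ka_qx^{(0,a,b)}$ with $a\le b$, where $\binom ka_q$ is the symmetric $q$-binomial coefficient. Now
\begin{equation}\label{eq:edge}
\{x^{(0,a,b)},x_2+x_3\}=\qn a\,x^{(0,a,b+1)}-\qn b\,x^{(0,a+1,b)}.
\end{equation}
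The full sum commutes with $x_2+x_3$, so the bracket of the truncated sum telescopes. What remains in $\varphi_k$ is $\qn b\binom ka_qx^{(0,a+1,b)}$, with $a=\lfloor k/2\rfloor$ and $b=k-a$.
\end{proof}

Let $\nabla_1,\nabla_2$ be the derivations of $A$ that multiply $X^m$ by the two coordinates of $m$.

\begin{lemma}\label{lem:span}
We have $A=\{A,f\}+\Lambda[f]\nabla_1f+\Lambda[f]\nabla_2f+\Lambda[f]+\sum_k\Lambda\varphi_k$.
\end{lemma}

\begin{proof}
The elements $f,\nabla_1f,\nabla_2f$ span $x_1,x_2,x_3$. So the right side contains $1$ and all $f^kx_j$. This settles degrees $0$ and $1$.

Let $k\ge1$, and work in degree $k+1$ modulo lower degrees. The only vertex monomial of $f^kx_j$ is $x_j^{k+1}$, so it suffices to obtain the edge monomials. These are cyclically ordered by the arguments of their exponents. By \eqref{eq:edge}, the identity
\[ \{x_1^k,f\}=\qn k\big(x^{(k,1,0)}-x^{(k,0,1)}\big), \]
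and their cyclic permutations, any two neighbouring edge monomials are proportional modulo $\{A,f\}$, by a nonzero factor in $\CC(\!(\hbar)\!)$. One edge monomial is supplied by $\varphi_k$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $\varphi=\sum_{d\ge0}\alpha_df^d+\sum_{d\ge2}\alpha'_d\varphi_{d-1}$ be a finite sum with coefficients in $\Lambda$. If $\const(f^N\varphi)=0$ for all $N\ge0$, then all coefficients vanish.
\end{lemma}

\begin{proof}
Suppose not. Specialize the $z_j$ to suitable nonzero complex numbers, multiply by a power of $\hbar$, and set $\hbar=0$. This gives a nontrivial relation in the commutative torus.

Let $d=3i+e$, with $0\le e\le2$, be the largest index that occurs. Take $N=3\nu-e$ with $\nu$ large. Only monomials $x^a$ of degree $3i'+e$ with $i'\le i$ contribute, and for these
\[ \frac{((\nu-1)!)^3}{N!\,z^\nu}\,\const(f^Nx^a)=z^{i'}\prod_{j=1}^3\frac{(\nu-1)!}{(\nu+i'-a_j)!}. \]
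The right side is a rational function of $\nu$. If $i'<i$, it is regular at $\nu=-i$. If $i'=i$, it has a pole there whose order is the number of indices $j$ with $a_j=0$.

For $d=0$ we get $\alpha_0=0$ at once. For $d\ge1$, the three vertex monomials of degree $d$ give the same function, and each has coefficient $\alpha_d$ in $\varphi$. The double pole therefore forces $\alpha_d=0$. If $d\ge2$, the simple pole then forces $\alpha'_d=0$ by Lemma \ref{lem:phi}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classify}]
By Theorem \ref{thm:main} and Lemma \ref{lem:inv}, the right side equals $\const(T(F_t)^N)$. So we must find a unique pair $(V,T)$, with $V(0)=0$, such that $\const(G^N)=\const(T(F^V)^N)$ for all $N$. If we change $V$ by $\sum\alpha'_{k+1}w^k$ and $T$ by $\sum\alpha_dw^d$, with all coefficients in $\fm^s$, then modulo $\fm^{s+1}$ the element $T(F^V)$ changes by
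\[ \varphi=\sum\alpha_df^d+\sum\alpha'_d\varphi_{d-1}. \]

For uniqueness, observe that $\const(T(F^V)^{N+1})$ then changes by $(N+1)\const(f^N\varphi)$. By Lemma \ref{lem:indep}, two solutions that agree modulo $\fm^s$ also agree modulo $\fm^{s+1}$.

For existence, let $b\in\fm^s\cA$ and $p_1,p_2\in\fm^s\cR\{w\}$, with $s\ge1$, and consider the flow
\[ \frac{dG}{d\tau}=\{b,G\}+p_1(G)\nabla_1G+p_2(G)\nabla_2G. \]
Its solution is polynomial in $\tau$ modulo each power of $\fm$. It preserves every $\const(G^N)$, because $\const$ is a trace and
\[ \const(G^k\nabla_jG)=\frac{\const(\nabla_jG^{k+1})}{k+1}=0. \]
At time one it changes $G$ by $\{b,f\}+p_1(f)\nabla_1f+p_2(f)\nabla_2f$ modulo $\fm^{s+1}$.

Suppose that $G\equiv T(F^V)$ modulo $\fm^s$, which holds for $s=1$. By Lemma \ref{lem:span}, we can apply such a flow to $G$, and correct $V$ and $T$ by terms in $\fm^s$, so that the congruence holds modulo $\fm^{s+1}$. The corrections converge $\fm$-adically, and the limit is the required pair.
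\end{proof}

\begin{thebibliography}{GRZZ}

\bibitem[ACGS]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020).

\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus, J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).

\bibitem[AW]{AW} D.~Abramovich, J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem[BS]{BS} L.~Blechman, E.~Shustin, \emph{Refined descendant invariants of toric surfaces}, arXiv:1602.06471.

\bibitem[Bou1]{Bou1} P.~Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019).

\bibitem[Bou2]{Bou2} P.~Bousseau, \emph{The quantum tropical vertex}, Geom. Topol. 24 (2020).

\bibitem[Bou3]{Bou3} P.~Bousseau, \emph{A proof of N.~Takahashi's conjecture for $(\PP^2,E)$ and a refined sheaves/Gromov--Witten correspondence}, arXiv:1909.02992.

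\bibitem[Bou4]{Bou4} P.~Bousseau, \emph{Refined floor diagrams from higher genera and lambda classes}, arXiv:1904.10311.

\bibitem[BP]{BP} J.~Bryan, R.~Pandharipande, \emph{Curves in Calabi--Yau threefolds and topological quantum field theory}, Duke Math. J. 126 (2005).

\bibitem[CC]{CC} C.~Cadman, L.~Chen, \emph{Enumeration of rational plane curves tangent to a smooth cubic}, Adv. Math. 219 (2008).

\bibitem[Gra]{Gra} T.~Gr\"afnitz, \emph{Tropical correspondence for smooth del Pezzo log Calabi--Yau pairs}, J. Algebraic Geom. 31 (2022).

\bibitem[GRZ]{GRZ} T.~Gr\"afnitz, H.~Ruddat, E.~Zaslow, \emph{The proper Landau--Ginzburg potential is the open mirror map}, arXiv:2204.12249.

\bibitem[GRZZ]{GRZZ} T.~Gr\"afnitz, H.~Ruddat, E.~Zaslow, B.~Zhou, \emph{Enumerative geometry of quantum periods}, arXiv:2502.19408.

\bibitem[Gro]{Gro} M.~Gross, \emph{Mirror symmetry for $\PP^2$ and tropical geometry}, Adv. Math. 224 (2010).

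\bibitem[GZ]{GZ} S.~Guo, Q.~Zhang, \emph{Canonical quantum curve I}, arXiv:2611.00997.

\bibitem[HLZ]{HLZ} H.~Hong, Y.-S.~Lin, J.~Zhao, \emph{Bulk-deformed potentials for toric Fano surfaces, wall-crossing and period}, arXiv:1812.08845.

\bibitem[KSU]{KSU} P.~Kennedy-Hunt, Q.~Shafi, A.~Urundolil Kumaran, \emph{Tropical refined curve counting with descendants}, arXiv:2307.09436.

\bibitem[KSU2]{KSU2} P.~Kennedy-Hunt, Q.~Shafi, A.~Urundolil Kumaran, \emph{Refined curve counting with descendants and quantum mirrors}, arXiv:2502.17236.

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The Unity of Mathematics, Birkh\"auser, 2006.

\bibitem[Li]{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem[MaR]{MaR} T.~Mandel, H.~Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, arXiv:1612.02402.

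\bibitem[MP]{MP} D.~Maulik, R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).

\bibitem[MR]{MR} D.~Maulik, D.~Ranganathan, \emph{Logarithmic enumerative geometry for curves and sheaves}, arXiv:2311.14150.

\bibitem[OP]{OP} A.~Okounkov, R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem[Ove]{Ove} P.~Overholser, \emph{A descendent tropical Landau--Ginzburg potential for $\PP^2$}, Commun. Number Theory Phys. 10 (2016).

\bibitem[Ran]{Ran} D.~Ranganathan, \emph{Logarithmic Gromov--Witten theory with expansions}, Algebr. Geom. 9 (2022).

\bibitem[Teo]{Teo} L.-P.~Teo, \emph{Analytic functions and integrable hierarchies: characterization of tau functions}, Lett. Math. Phys. 64 (2003).

\bibitem[WY]{WY} Y.~Wang, F.~You, \emph{Gromov--Witten theory beyond maximal contacts}, arXiv:2403.17200.

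\bibitem[You1]{You1} F.~You, \emph{The proper Landau--Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, arXiv:2209.15371.

\bibitem[You2]{You2} F.~You, \emph{Relative mirror symmetry for non-Fano varieties}, arXiv:2510.13027.

\bibitem[Zho]{Zho} B.~Zhou, \emph{Open-closed duality in higher genus and winding}, arXiv:2609.05926.

\end{thebibliography}

\end{document}
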